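\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\p}{\varphi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Cz}{\mathrm{Cz}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\inj}{\hat{\otimes}_{\e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{main_theorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Question}

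\begin{document}
\title[Growth of the Szlenk index of tensor products]{The optimal growth of the Szlenk index\\ of injective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 46B28}

\begin{abstract}
We determine, up to constant factors, the optimal bounds for the $\e$-Szlenk index of the injective tensor product of two Banach spaces with Szlenk index $\omega$. This is done for every possible growth of the indices of the factors. The index of the product is equivalent to the larger of the two indices when both factors have nontrivial type, but this fails for reflexive spaces of every Szlenk power type. We also obtain the optimal estimate of the convex Szlenk index in terms of the Szlenk index.
\end{abstract}
\maketitle

\section{Introduction}
The Szlenk index \cite{szlenk} counts how many times small weak$^\ast$-open pieces have to be removed from the dual ball of a Banach space before nothing is left. If this number is finite for every size $\e$ of the pieces, then its growth as $\e\to0$ governs the asymptotically uniformly smooth renormings of the space \cite{KOS,gkl}. Draga and Kochanek \cite{dk} computed the exponent of this growth for injective tensor products. In this paper we study the growth itself, up to constant factors.

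All spaces are real, and they need not be separable. The closed unit ball of $X$ is $B_X$. For a weak$^\ast$-compact set $A\subset X^\ast$ and $\e>0$, let $\iota_\e A$ consist of those $x^\ast\in A$ all of whose weak$^\ast$-neighborhoods $U$ satisfy $\diam(A\cap U)>\e$. We write $\Sz(X)\leq\omega$ if
$$
\Sz(X,\e)=\min\{k\in\N\colon\iota_\e^kB_{X^\ast}=\varnothing\}
$$
exists for every $\e>0$; only such spaces are considered here. The {\it convex Szlenk index} $\Cz(X,\e)$ is defined in the same way, with $\iota_\e A$ replaced by its weak$^\ast$-closed convex hull $\hat\iota_\e A$. The {\it Szlenk power type} is $\mathsf{p}(X)=\lim_{\e\to0}\log\Sz(X,\e)/\abs{\log\e}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities with constants independent of $\e\in(0,1]$, or of $n\in\N_0=\N\cup\{0\}$.

The main theorem of \cite{dk} is the identity
\begin{equation}\label{DK}
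\mathsf{p}(X\inj Y)=\max\{\mathsf{p}(X),\mathsf{p}(Y)\}.
\end{equation}
Causey proved the corresponding identity for the ordinal Szlenk index \cite{C1} and extended \eqref{DK} to operators and to higher ordinals (see \cite{C4}). He also showed that injective tensor products preserve asymptotic uniform smoothness of a given power type \cite{C2} (see also \cite{GR}), summability of the Szlenk index \cite{C3}, and its $q$-summability \cite{C4}. These results suggest that \eqref{DK} might be sharpened to the {\it maximum formula}
\begin{equation}\label{MF}
\Sz(X\inj Y,\e)\asymp\max\{\Sz(X,\e),\Sz(Y,\e)\}.
\end{equation}
However, the known arguments control $\Sz(X\inj Y,\e)$ through quantities comparable to the convex indices of the factors. To return to the Szlenk indices one uses the inequality
\begin{equation}\label{GKL}
\Cz(X,2^{-n})\lesssim\sum_{k=0}^n2^{n-k}\,\Sz(X,2^{-k})
\end{equation}
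of Godefroy, Kalton and Lancien \cite[Thm.~4.5]{gkl}, which may cost a factor of $\abs{\log\e}$. We shall see that \eqref{MF} is false and that \eqref{GKL} is not optimal, and we shall find the exact replacement for both.

By a {\it weight} we mean a nondecreasing sequence $h=(h_n)_{n=0}^\infty\subset[1,\infty)$ with $h_{m+n}\leq h_mh_n$ for all $m,n$. We say that $X$ has {\it Szlenk weight} $h$ if $\Sz(X,2^{-n})\asymp2^nh_n$. Every infinite-dimensional space with $\Sz(X)\leq\omega$ has a Szlenk weight (see Section~2), and $\mathsf{p}(X)=1+\lim_nn^{-1}\log_2h_n$. Let $\bar h_n$ be the harmonic mean of $h_0,\ldots,h_n$, and let $h^\sharp$ be the convolution of $\bar h$ with the increments of $h$:
$$
\bar h_n=\frac{n+1}{h_0^{-1}+\ldots+h_n^{-1}},\qquad h_n^\sharp=\sum_{k=0}^n(h_k-h_{k-1})\,\bar h_{n-k}\qquad(h_{-1}=0).
$$

\begin{main_theorem}
Let $g$ and $h$ be arbitrary weights.
\begin{itemize}
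\item[{\rm (a)}] If Banach spaces $X$ and $Y$ have Szlenk weights $g$ and $h$, then
$$
2^n\max\{g_n,h_n\}\lesssim\Sz(X\inj Y,2^{-n})\lesssim2^n\max\{g_n^\sharp,h_n^\sharp\}.
$$
The same estimates hold for the space $\mathcal{K}(X,Y)$ of compact operators, provided that $X^\ast$ and $Y$ have Szlenk weights $g$ and $h$.
\item[{\rm (b)}] Each of the two estimates for $X\inj Y$ becomes an equivalence for some reflexive spaces $X$ and $Y$ with unconditional bases and with Szlenk weights $g$ and $h$. If $g=h$, one can take $X=Y$.
\end{itemize}
\end{main_theorem}

No approximation property is assumed. Since $h_n^\sharp\leq h_0(n+1)h_n$, part (a) contains \eqref{DK}. To illustrate the theorem, suppose that the indices of both factors are of order $\e^{-1}L^\alpha$, where $L=\log(4/\e)$ and $\alpha>0$. Then the largest possible order of $\Sz(X\inj Y,\e)$ is exactly
$$
\e^{-1}L^{2\alpha}\ \mbox{ if }\alpha<1,\qquad\frac{\e^{-1}L^2}{\log L}\ \mbox{ if }\alpha=1,\qquad\e^{-1}L^{\alpha+1}\ \mbox{ if }\alpha>1.
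$$
Inequality \eqref{GKL} leads to the bound $\e^{-1}L^{\alpha+1}$ in all three cases. For the maximum formula we obtain the following.

\begin{corollary*}
Formula \eqref{MF} holds for all infinite-dimensional spaces $X$, $Y$ with nontrivial Rademacher type and Szlenk index at most $\omega$, and in particular for super-reflexive ones. On the other hand, for every $p\in[1,\infty)$ there is a reflexive space $X$ with an unconditional basis such that $\mathsf{p}(X)=p$ and
$$
\limsup_{\e\to0}\frac{\Sz(X\inj X,\e)}{\Sz(X,\e)}=\infty.
$$
\end{corollary*}

Section~2 collects facts about derivations and weights. Part (a) is proved in Section~3, where the essential step is an estimate for compositions of derivations of different sizes (Proposition~\ref{key}). The spaces of part (b) are constructed in Section~4. In Section~5 we give the optimal form of \eqref{GKL} and prove the Corollary.

\section{Tools}
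Szlenk derivations preserve inclusions, commute with translations and satisfy $\iota_{\lambda\e}(\lambda A)=\lambda\iota_\e A$ for $\lambda>0$. Deleting some derivations from a composition can only enlarge the resulting set. We use these facts without comment. The next lemma is standard ({\it cf. }\cite[\S2]{gkl}, \cite{lancien}). We write $A^{[N]}$ for the sum $A+\ldots+A$ with $N$ terms.

\begin{lemma}\label{deriv}
Let $A\subset X^\ast$ be weak$^\ast$-compact, $N,k\in\N$ and $\e,\eta>0$. Then:
\begin{itemize}
\item[{\rm (i)}] $(\iota_\e A)^{[N]}\subseteq\iota_\e^N(A^{[N]})$;
\item[{\rm (ii)}] $\iota_\e^kA\subseteq\iota_\eta A$ if $k\geq\Sz(X,\e/\eta)$;
\item[{\rm (iii)}] $\iota_{N\e}A\subseteq\iota_\e^NA$ if $A$ is convex.
\end{itemize}
\end{lemma}
\begin{proof}
By the definition, $\iota_\e A+A'\subseteq\iota_\e(A+A')$ for every weak$^\ast$-compact $A'$. Applying this to one summand at a time gives (i). If $A$ is convex, then (i) yields $N\iota_{N\e}A\subseteq\iota_{N\e}^N(NA)$, which is (iii). For (ii), let $x^\ast\in A\setminus\iota_\eta A$, and choose a weak$^\ast$-open $U\ni x^\ast$ with $A\cap U\subseteq x^\ast+\eta B_{X^\ast}$. Induction on $j$ gives $(\iota_\e^jA)\cap U\subseteq x^\ast+\eta\,\iota_{\e/\eta}^jB_{X^\ast}$, and the last set is empty for $j=k$.
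\end{proof}

Suppose that $X$ is infinite-dimensional with $\Sz(X)\leq\omega$, and put $a_n=\Sz(X,2^{-n})$. Then $a_n\geq2$, and Lemma~\ref{deriv} gives $a_{n+1}-1\geq2(a_n-1)$ and $a_{m+n}\leq a_ma_n$. Hence $h_n=2^{2-n}(a_n-1)$ is a Szlenk weight for $X$. It also follows that $\Sz(X,\e/2)\lesssim\Sz(X,\e)$, so it is enough to consider dyadic values of $\e$.

Let $\mathcal{T}_l=\bigcup_{i=1}^l\N^i$, ordered by extension, and let $\abs{\alpha}$ be the length of $\alpha\in\mathcal{T}_l$. A family $(x_\alpha^\ast)_{\alpha\in\mathcal{T}_l}\subset X^\ast$ is a {\it weak$^\ast$-null tree of height} $l$ if $x^\ast_{(\alpha,k)}\to0$ weak$^\ast$ as $k\to\infty$, whenever $0\leq\abs{\alpha}<l$. We quote the following facts.

\begin{lemma}[{\cite[\S4]{dk}, \cite[Lemma~2.3, Prop.~3.4]{gkl}}]\label{quoted}
Let $\Sz(X)\leq\omega$.
\begin{itemize}
\item[{\rm (i)}] If $Z$ is $\lambda$-isomorphic to a subspace of $X$, then $\Sz(Z,\e)\leq\Sz(X,\e/(2\lambda))$.
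\item[{\rm (ii)}] Some separable subspace $X_0$ of $X$ satisfies $\Sz(X_0,\e/16)\geq\Sz(X,\e)$ for all $\e>0$.
\item[{\rm (iii)}] Let $X$ be separable. If $\Sz(X,\e)>l$, then there is a weak$^\ast$-null tree of height $l$ whose elements have norm at least $\e/4$ and whose sums along branches lie in $B_{X^\ast}$. Conversely, if there is such a tree with all norms at least $2\e$, then $\Sz(X,\e)>l$.
\end{itemize}
\end{lemma}

\begin{definition}
Let $\Sz(X)\leq\omega$ and $n\in\N_0$. For a finite, possibly empty, sequence $\be=(\e_1,\ldots,\e_m)$ write $\iota_\be=\iota_{\e_1}\ldots\iota_{\e_m}$ and $\n{\be}_1=\sum_i\e_i$. Let $\mathcal{E}_n(X)$ be the set of all such sequences with terms in $\{1,2^{-1},\ldots,2^{-n}\}$ for which $\iota_\be B_{X^\ast}\neq\varnothing$. This set is finite, because $m<\Sz(X,2^{-n})$. Put
$$
\Sigma_n(X)=\max\{\n{\be}_1\colon\be\in\mathcal{E}_n(X)\}.
$$
\end{definition}

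The first inequality below is a version of \cite[Lemma~2.4]{gkl}.

\begin{lemma}\label{lower}
We have $\Cz(X,2^{-n})>2^n\Sigma_n(X)$ and $\Sz(\ell_\infty^{2^n}(X),2^{-n})>2^n\Sigma_n(X)$.
\end{lemma}
\begin{proof}
Let $N=2^n$ and $\be\in\mathcal{E}_n(X)$. Lemma~\ref{deriv}(iii) and induction on the length of $\be$ give $\iota_\be B_{X^\ast}\subseteq\hat\iota_{1/N}^{\,N\n{\be}_1}B_{X^\ast}$. This proves the first inequality.

In $\ell_\infty^N(X)^\ast=\ell_1^N(X^\ast)$ the diameter of a product of nonempty sets is the sum of their diameters. Let $\e$ be a term of $\be$. If we apply $\iota_\e$ to $1/\e$ of the factors of a product $A_1\times\ldots\times A_N$, we therefore obtain a subset of $\iota_1(A_1\times\ldots\times A_N)$. Splitting the coordinates into $N\e$ groups of size $1/\e$, we get $(\iota_\e A)^N\subseteq\iota_1^{N\e}(A^N)$. Hence $\iota_1^{N\n{\be}_1}\bigl((B_{X^\ast})^N\bigr)\neq\varnothing$. Since $(B_{X^\ast})^N$ lies in the ball of radius $N$, the second inequality follows.
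\end{proof}

We finish this section with two lemmas on weights. Note that $\bar h$ is nondecreasing, that $h_0\leq\bar h_n\leq\min\{h_n,(n+1)h_0\}$, and that $\bar h_{n+1}\leq2\bar h_n$. For $C\geq1$ the sequence $Ch$ is again a weight, and $(Ch)^\sharp=C^2h^\sharp$.

\begin{lemma}\label{weights}
For every weight $h$ and all $m,n\in\N_0$ we have:
\begin{itemize}
\item[{\rm (i)}] $h_n\bar h_m\leq h^\sharp_{n+m}$ and $h_n^\sharp\leq\min\{h_n\bar h_n,\ h_0\sum_{k=0}^nh_k\}$;
\item[{\rm (ii)}] $h_{n+1}^\sharp\leq(2+h_1)h_n^\sharp$;
\item[{\rm (iii)}] $\min\{n+1,\ 1+\log_2h_n\}\leq6\bar h_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) follows from the monotonicity of $\bar h$ and from $\bar h_{n-k}\leq(n-k+1)h_0$. Next, $h_{n+1}^\sharp\leq2h_n^\sharp+h_{n+1}h_0$ and $h_{n+1}h_0\leq h_1h_n\bar h_0\leq h_1h_n^\sharp$, which gives (ii).

In (iii) we may assume that $n\geq1$ and $h_n>1$. For $1\leq k\leq n$ we have $h_n\leq h_k^{\lceil n/k\rceil}\leq h_k^{2n/k}$. Thus
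$$
\sum_{k=0}^n\frac1{h_k}\leq1+\sum_{k=1}^\infty h_n^{-k/(2n)}\leq1+\frac{2n}{\ln h_n}.
$$
Hence $\min\{n+1,\ln h_n\}\leq3\bar h_n$, and (iii) follows because $1+3/\ln2<6$.
\end{proof}

For $h_n=(n+1)^\alpha$, assertion (i) gives $h_n^\sharp\asymp h_n\bar h_n$. This yields the three rates listed in the Introduction.

\begin{lemma}\label{sparse}
For every weight $h$ and every $n\in\N_0$ there is a set $D_n\subseteq\{0,\ldots,n\}$ such that
$$
\sum_{s\in D_n}h_s\geq\frac{h_n^\sharp}{h_0}\qquad\mbox{and}\qquad\sum_{s\in D_n,\ s\geq s_0}\frac1{h_{s-s_0}}\leq2\quad\mbox{for each }s_0\in D_n.
$$
\end{lemma}
\begin{proof}
Define $R\subseteq\N_0$ recursively by declaring that $m\in R$ if and only if $\sum_{r\in R,\,r<m}1/h_{m-r}<1$. Then the sum $\sum_{r\in R,\,r\leq m}1/h_{m-r}$ is at most $2$ for $m\in R$, and it is at least $1/h_0$ for every $m\in\N_0$. Adding the latter inequalities for $m=0,\ldots,j$, we obtain
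$$
\frac{j+1}{h_0}\leq\abs{R\cap[0,j]}\sum_{k=0}^j\frac1{h_k},\qquad\mbox{that is,}\qquad\abs{R\cap[0,j]}\geq\frac{\bar h_j}{h_0}.
$$
Put $D_n=\{n-r\colon r\in R,\ r\leq n\}$. The second required inequality has already been noted, and
$$
\sum_{s\in D_n}h_s=\sum_{k=0}^n(h_k-h_{k-1})\,\abs{R\cap[0,n-k]}\geq\frac{h_n^\sharp}{h_0}.
$$
\end{proof}

\section{The upper estimate}
We first reduce the problem to estimating $\Sigma_n$ for the factors. Working on the norming set $B_{X^\ast}\times B_{Y^\ast}$ is Causey's method \cite{C1,C4}, and the following proposition is a quantitative form of his argument and of \cite[Lemma~4.3]{gkl}. We give a direct proof.

\begin{proposition}\label{tensor}
Let $\Sz(X)\leq\omega$ and $\Sz(Y)\leq\omega$. Let $Z$ be a Banach space of bilinear forms on $X^\ast\times Y^\ast$ which are jointly weak$^\ast$-continuous on $B_{X^\ast}\times B_{Y^\ast}$, normed by the supremum over this set. Then
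$$
\Sz(Z,2^{-n})\leq\Cz(Z,2^{-n})\leq1+2^{n+4}\bigl(\Sigma_{n+4}(X)+\Sigma_{n+4}(Y)\bigr)\qquad(n\in\N_0).
$$
\end{proposition}
\begin{proof}
Put $\e=2^{-n}$ and $\de=\e/16$. Define an upper semicontinuous function on $(B_{X^\ast},w^\ast)$ by
$$
\p_X(x^\ast)=2\max\{\n{\be}_1\colon\be\in\mathcal{E}_{n+4}(X),\ x^\ast\in\iota_\be B_{X^\ast}\}.
$$
We claim that every $x^\ast\in B_{X^\ast}$ has a weak$^\ast$-neighborhood $U$ such that
\begin{equation}\label{potential}
\p_X(u^\ast)+\n{u^\ast-x^\ast}\leq\p_X(x^\ast)+\de\qquad(u^\ast\in U\cap B_{X^\ast}).
\end{equation}
Choose $U$ to satisfy the following finitely many conditions, where $\be\in\mathcal{E}_{n+4}(X)$ and $\eta\in\{1,2^{-1},\ldots,\de\}$: the set $U\cap\iota_\be B_{X^\ast}$ is empty if $x^\ast\notin\iota_\be B_{X^\ast}$, and it has diameter at most $\eta$ if $x^\ast\notin\iota_\eta\iota_\be B_{X^\ast}$. Let $u^\ast\in U\cap B_{X^\ast}$, and let $\be$ attain the maximum defining $\p_X(u^\ast)$. Then $x^\ast\in\iota_\be B_{X^\ast}$, which proves \eqref{potential} if $\n{u^\ast-x^\ast}\leq\de$. Otherwise $\eta<\n{u^\ast-x^\ast}\leq2\eta$ for one of the above values of $\eta$. In that case $x^\ast\in\iota_\eta\iota_\be B_{X^\ast}$, so $\p_X(x^\ast)\geq\p_X(u^\ast)+2\eta$, and \eqref{potential} holds again.

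Define $\p_Y$ in the same way, and set
$$
\Phi(z)=\max\{z(x^\ast,y^\ast)+\p_X(x^\ast)+\p_Y(y^\ast)\colon x^\ast\in B_{X^\ast},\ y^\ast\in B_{Y^\ast}\}\qquad(z\in Z).
$$
For every $z\in Z$ and every weakly null net $(z_\alpha)\subset B_Z$ we have
\begin{equation}\label{flat}
\limsup_\alpha\Phi(z+z_\alpha)\leq\Phi(z)+2\de.
\end{equation}
Indeed, let $(x_\alpha^\ast,y_\alpha^\ast)$ attain the maximum for $z+z_\alpha$. Pass to a subnet which realizes the upper limit and along which these points converge weak$^\ast$ to some $(x^\ast,y^\ast)$. Then
$$
(z+z_\alpha)(x_\alpha^\ast,y_\alpha^\ast)\leq z(x^\ast,y^\ast)+\n{x_\alpha^\ast-x^\ast}+\n{y_\alpha^\ast-y^\ast}+o(1),
$$
and \eqref{flat} follows from \eqref{potential} and its analogue for $Y$.

Consider the convex weak$^\ast$-compact sets
$$
A_j=\{z^\ast\in B_{Z^\ast}\colon z^\ast(z)+j\e/8\leq\Phi(z)\mbox{ for all }z\in Z\}\qquad(j\in\N_0).
$$
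We have $A_0=B_{Z^\ast}$. Moreover, $A_j=\varnothing$ as soon as $j\e/8>\Phi(0)=2\Sigma_{n+4}(X)+2\Sigma_{n+4}(Y)$. So it is enough to prove that $\iota_\e A_j\subseteq A_{j+1}$.

Let $z^\ast\in\iota_\e A_j$ and $0<\theta<\e/4$. There is a net $(u_\beta^\ast)\subset A_j$ converging weak$^\ast$ to $z^\ast$ with $\n{u_\beta^\ast-z^\ast}>\e/2$. If $F\ni z^\ast$ is a finite-dimensional subspace of $Z^\ast$, then $\operatorname{dist}(u_\beta^\ast,F)>\theta$ eventually. For otherwise, along a subnet, $\n{u_\beta^\ast-z^\ast-f_\beta}\leq\theta$ with $f_\beta\in F$ converging in norm to some $f$. Then $\n{f}\leq\theta$, and so $\limsup_\beta\n{u_\beta^\ast-z^\ast}\leq2\theta<\e/2$, a contradiction.

Consequently, for each pair $\alpha=(U,F)$, where $U$ is a weak$^\ast$-neighborhood of $z^\ast$ and $F$ is as above, there are $z_\alpha^\ast\in A_j\cap U$ and $z_\alpha\in B_Z$ annihilated by $F$ such that $z_\alpha^\ast(z_\alpha)>\theta$. The net $(z_\alpha)$ is weakly null. By \eqref{flat}, for every $z\in Z$,
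$$
\Phi(z)+2\de\geq\limsup_\alpha z_\alpha^\ast(z+z_\alpha)+j\e/8\geq z^\ast(z)+\theta+j\e/8.
$$
Letting $\theta\to\e/4$, we conclude that $z^\ast\in A_{j+1}$.
\end{proof}

Estimating the number of derivations of each size separately bounds $\Sigma_n(X)$ by a multiple of $h_0+\ldots+h_n$, and this leads to \eqref{GKL}. To do better, we repeat every derivation many times and then merge derivations of different sizes into derivations of one common size.

\begin{proposition}\label{key}
Let $h$ be a weight such that $\Sz(X,2^{-n})\leq2^nh_n$ for all $n\in\N_0$. Then $\Sigma_n(X)\leq40h_n^\sharp$ for all $n\in\N_0$.
\end{proposition}
\begin{proof}
Fix $\be=(\e_1,\ldots,\e_m)\in\mathcal{E}_n(X)$, and put $\mu_s=2^{-s}\abs{\{i\colon\e_i=2^{-s}\}}$ for $0\leq s\leq n$. Then $\n{\be}_1=\sum_s\mu_s$ and $\mu_s\leq h_s$.

\smallskip
{\it Step 1.} Let $b\geq0$ and $\tau\leq b$ be integers; $\tau$ may be negative. Let $G$ be the set of all $s\in\{0,\ldots,n\}$ with $s\geq\tau$ and $s+\log_2h_{s-\tau}\leq b$. We show that
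\begin{equation}\label{merge}
\sum_{s\in G}\frac{\mu_s}{h_{s-\tau}}\leq2h_b.
\end{equation}
Put $N=2^{b-\tau}$ and $\eta=2^{-\tau}$. By Lemma~\ref{deriv}(i), $\iota_{\e_1}^N\ldots\iota_{\e_m}^N(NB_{X^\ast})\neq\varnothing$. For $s\in G$ the number $k_s=\Sz(X,2^{\tau-s})$ satisfies $k_s\leq2^{s-\tau}h_{s-\tau}\leq N$. By Lemma~\ref{deriv}(ii), for every weak$^\ast$-compact $A$,
$$
\iota_{2^{-s}}^NA\subseteq\iota_\eta^{\lfloor N/k_s\rfloor}A,\qquad\mbox{where}\quad\Bigl\lfloor\frac N{k_s}\Bigr\rfloor\geq\frac N{2k_s}\geq\frac{2^{b-s-1}}{h_{s-\tau}}.
$$
We use these inclusions for the sizes $2^{-s}$ with $s\in G$ and delete all other derivations. This gives
$$
\sum_{s\in G}2^s\mu_s\,\frac{2^{b-s-1}}{h_{s-\tau}}<\Sz(X,\eta/N)\leq2^bh_b,
$$
which proves \eqref{merge}.

\smallskip
{\it Step 2.} Let $J=\{a,\ldots,b\}\subseteq\{0,\ldots,n\}$ and $r=b-a$. We show that
\begin{equation}\label{interval}
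\sum_{s\in J}\mu_s\leq10\,\bar h_rh_b.
\end{equation}
Put $J'=\{s\in J\colon s+\log_2h_r\leq b\}$. By Lemma~\ref{weights}(iii), the set $J\setminus J'$ has at most $6\bar h_r$ elements, so it contributes at most $6\bar h_rh_b$. If $s\in J'$ and $0\leq s-\tau\leq r$, then $s$ belongs to the set $G$ associated with $\tau$ and $b$. Summing \eqref{merge} over $\tau$, we get
$$
\frac{r+1}{\bar h_r}\sum_{s\in J'}\mu_s=\sum_{\tau=a-r}^b\ \sum_{\substack{s\in J'\\0\leq s-\tau\leq r}}\frac{\mu_s}{h_{s-\tau}}\leq2(2r+1)h_b.
$$
Thus $J'$ contributes at most $4\bar h_rh_b$, and \eqref{interval} follows.

\smallskip
{\it Step 3.} Partition $\{0,\ldots,n\}$ into the intervals $J_j=\{s\leq n\colon2^j\leq h_s<2^{j+1}\}$, $j\in\N_0$, omitting the empty ones. For $0<y\leq h_n$ let $k(y)=\min\{k\colon h_k\geq y\}$. If $2^{j-1}<y\leq2^j$, then $k(y)\leq\min J_j$, and so $n-k(y)\geq\abs{J_j}-1$. Therefore
$$
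h_n^\sharp=\int_0^{h_n}\bar h_{n-k(y)}\,dy\geq\sum_j2^{j-1}\,\bar h_{\abs{J_j}-1}.
$$
On the other hand, \eqref{interval} gives $\n{\be}_1\leq10\sum_j2^{j+1}\bar h_{\abs{J_j}-1}$. Hence $\n{\be}_1\leq40h_n^\sharp$.
\end{proof}

\begin{proof}[Proof of Main Theorem, part {\rm (a)}]
The lower estimate follows from Lemma~\ref{quoted}(i), since $X$ and $Y$ embed isometrically in $X\inj Y$. Proposition~\ref{key}, applied to suitable multiples of $g$ and $h$, gives $\Sigma_n(X)\lesssim g_n^\sharp$ and $\Sigma_n(Y)\lesssim h_n^\sharp$. The upper estimate now follows from Proposition~\ref{tensor} with $Z=X\inj Y$, together with Lemma~\ref{weights}(ii).

The space $\mathcal{K}(X,Y)$ contains $X^\ast$ and $Y$ isometrically. If $S\in\mathcal{K}(X,Y)$, then $S^\ast$ is weak$^\ast$-to-norm continuous on $B_{Y^\ast}$. Hence the form $(x^{\ast\ast},y^\ast)\mapsto x^{\ast\ast}(S^\ast y^\ast)$, whose norm is $\n{S}$, is jointly weak$^\ast$-continuous on $B_{X^{\ast\ast}}\times B_{Y^\ast}$. So the same proof applies to the pair $X^\ast$, $Y$.
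\end{proof}

\section{The extremal spaces}
In this section $h$ is a fixed weight. The spaces we construct have a normalized $1$-unconditional basis $(e_\gamma)_{\gamma\in\N}$, with biorthogonal functionals $e_\gamma^\ast$. An {\it interval} is a nonempty finite interval of $\N$. We write $Ex$ and $Ex^\ast$ for the restrictions of a vector and of a functional to the interval $E$. The notation $E<F$ means $\max E<\min F$, and $m\leq E$ means $m\leq\min E$. We begin with a routine translation between derivations and intervals.

\begin{lemma}\label{blocks}
Let $X$ have a normalized $1$-unconditional basis, and let $\e_1,\ldots,\e_m>0$.
\begin{itemize}
\item[{\rm (i)}] If the basis is shrinking and $\iota_{\e_1}\ldots\iota_{\e_m}B_{X^\ast}\neq\varnothing$, then there are $x^\ast\in B_{X^\ast}$ and intervals $m\leq E_1<\ldots<E_m$ such that $\n{E_ix^\ast}>\e_i/3$ for all $i$.
\item[{\rm (ii)}] If $\gamma\colon\mathcal{T}_m\to\N$ is injective and $\bigl\|\sum_{\beta\leq\alpha}\e_{\abs{\beta}}e^\ast_{\gamma(\beta)}\bigr\|\leq1$ for all $\alpha\in\mathcal{T}_m$, then $\iota_{\e_1}\ldots\iota_{\e_m}B_{X^\ast}\neq\varnothing$.
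\end{itemize}
\end{lemma}
\begin{proof}
Put $A_m=B_{X^\ast}$ and $A_{i-1}=\iota_{\e_i}A_i$.

(i) Starting with any $x_0^\ast\in A_0$, we choose $x_i^\ast\in A_i$ and $E_i$ so that $\n{E_jx_i^\ast}>\e_j/3$ for $j\leq i$. Given $x_{i-1}^\ast$, take an interval $F=[1,k]$, $k\geq m$, which contains the previous intervals and satisfies $\n{x_{i-1}^\ast-Fx_{i-1}^\ast}<\e_i/12$. Every weak$^\ast$-neighborhood of $x_{i-1}^\ast$ contains some $x_i^\ast\in A_i$ with $\n{x_i^\ast-x_{i-1}^\ast}>\e_i/2$. For a small enough neighborhood, the previous strict inequalities persist and $\n{F(x_i^\ast-x_{i-1}^\ast)}<\e_i/12$. Then $\n{x_i^\ast-Fx_i^\ast}>\e_i/3$, so a suitable $E_i>F$ exists. Take $x^\ast=x_m^\ast$.

(ii) Let $B_0=\{0\}$, and let $B_i$ consist of all functionals $\sum_{\beta\leq\alpha}\pm\e_{\abs{\beta}}e^\ast_{\gamma(\beta)}$ with $\abs{\alpha}=i$. Every weak$^\ast$-neighborhood of a point of $B_{i-1}$ contains two points of $B_i$ at distance $2\e_i$. Backward induction gives $B_i\subseteq A_i$ for all $i$.
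\end{proof}

\begin{definition}
We say that $X$ has {\it property} $(\mathrm{C}_h)$ if there is a constant $C$ such that for all $t\in\N_0$, $x^\ast\in B_{X^\ast}$ and intervals $E_1<\ldots<E_m$, at most $C2^th_t$ indices $i$ satisfy $\n{E_ix^\ast}>C2^{-t}$.
\end{definition}

Let $W$ be a set of finitely supported sequences with values in $[0,1]$ which contains all unit vectors. We denote by $X(W)$ the completion of $c_{00}$ under the norm
$$
\n{x}=\sup_{w\in W}\sum_\gamma w(\gamma)\abs{x(\gamma)}.
$$
By the Hahn--Banach theorem, the sequences dominated in modulus by elements of $\conv W$ form a weak$^\ast$-dense subset of the dual ball. The functions $x^\ast\mapsto\n{Ex^\ast}$ are weak$^\ast$-continuous and increase with $\abs{x^\ast}$. Hence property $(\mathrm{C}_h)$, as well as inequality \eqref{orlicz2} below, needs to be checked only for $x^\ast\in\conv W$.

\subsection*{An Orlicz space}
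Define a nondecreasing function $\kappa\colon[0,\infty)\to[0,1]$ by
$$
\kappa(0)=0,\qquad\kappa(u)=1/h_n\ \mbox{ for }2^{-n-1}<u\leq2^{-n}\ (n\in\N_0),\qquad\kappa(u)=1/h_0\ \mbox{ for }u>1.
$$
Let $M(u)=c\int_0^u\kappa$, where $c$ is chosen so that $M(1)=1$. Then $M$ is convex and $c\leq2h_0$. Submultiplicativity of $h$ gives $\kappa(2^tu)\leq h_t\kappa(u)$. Therefore
\begin{equation}\label{M}
M(2^tu)\leq2^th_tM(u)\quad\mbox{and}\quad M(2^{-t})\leq\frac{2h_0}{2^th_t}\qquad(u\geq0,\ t\in\N_0).
\end{equation}
Let $W_0$ be the convex set of all finitely supported $w\geq0$ with $\sum_\gamma M(w(\gamma))\leq1$, and let $O_h=X(W_0)$. Suppose that $W\supseteq W_0$, $w\in W_0$ and $E_1<\ldots<E_m$. Put $\rho_i=\sum_{\gamma\in E_i}M(2^tw(\gamma))$. Convexity of $M$ gives $2^tE_iw/(1+\rho_i)\in W_0$. So, by \eqref{M}, in the dual of $X(W)$ we have
\begin{equation}\label{orlicz1}
\n{E_iw}\leq2^{-t}(1+\rho_i),\qquad\sum_i\rho_i\leq2^th_t.
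\end{equation}
In particular,
\begin{equation}\label{orlicz2}
\sum_{i=1}^m\n{E_ix^\ast}\leq m2^{-t}+h_t\qquad(x^\ast\in B_{O_h^\ast},\ t\in\N_0),
\end{equation}
and so $O_h$ has property $(\mathrm{C}_h)$.

\subsection*{A tree space}
We now add functionals which make $\Sigma_n$ large but preserve property $(\mathrm{C}_h)$. They are built from flat vectors of different heights whose supports are evenly interlaced along the branches of a tree. Interlaced flat vectors were used by Kutzarova and Lin \cite{KL} to find copies of $\ell_\infty^n$ in Schlumprecht's space.

Put $d_s=1/(2^sh_s)$. This sequence is decreasing, and
\begin{equation}\label{d}
d_\sigma/d_{\sigma+t}\leq2^th_t\qquad(\sigma,t\in\N_0).
\end{equation}
For $n\in\N_0$ let $D_n$ be given by Lemma~\ref{sparse}. List the pairs
$$
(s,jd_s),\qquad s\in D_n,\quad j\in\N,\quad j\leq d_0/d_s,
$$
as $(s_i,\pi_i)_{i=1}^{l_n}$ in such a way that $\pi_1\leq\ldots\leq\pi_{l_n}$. Lemma~\ref{sparse} gives
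\begin{equation}\label{mass}
\sum_{i=1}^{l_n}2^{-s_i}=\sum_{s\in D_n}2^{-s}\Bigl\lfloor\frac{2^sh_s}{h_0}\Bigr\rfloor\geq\frac{h_n^\sharp}{2h_0^2}.
\end{equation}
Let $\Gamma_n$ be a copy of $\mathcal{T}_{l_n}$. A node $\gamma\in\Gamma_n$ of length $i$ is given the {\it scale} $s(\gamma)=s_i$ and the {\it position} $\pi(\gamma)=\pi_i$. We denote the tree order by $\preceq$. We identify the disjoint union of all the $\Gamma_n$ with $\N$ in such a way that $\gamma\preceq\gamma'$ implies $\gamma\leq\gamma'$.

A {\it segment} is a set $I=\{\gamma\colon\alpha\preceq\gamma\preceq\beta\}$ with $\alpha\preceq\beta$, and its {\it width} is $\wid(I)=\pi(\beta)-\pi(\alpha)$. We put $\wid(\varnothing)=0$. Successive intervals $E_i$ cut a segment $I$ into successive segments or empty sets, so $\sum_i\wid(I\cap E_i)\leq\wid(I)$. For $\sigma\in\N_0$, call a segment $I$ {\it $\sigma$-admissible} if $\wid(I)\leq d_\sigma$ and $s(\gamma)\geq\sigma$ for all $\gamma\in I$. In this case set
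$$
w_{I,\sigma}=\sum_{\gamma\in I}2^{\sigma-s(\gamma)}e_\gamma^\ast.
$$
Let $W_1$ be the set of all these functionals, and let $U_h=X(W_0\cup W_1)$. Note that every segment is $0$-admissible.

\begin{proposition}\label{count}
The space $U_h$ has property $(\mathrm{C}_h)$.
\end{proposition}
\begin{proof}
Fix $t\in\N_0$, intervals $E_1<\ldots<E_m$ and $x^\ast\in\conv(W_0\cup W_1)$. Write
$$
x^\ast=w+\sum_{k=1}^qc_kw_{I_k,\sigma_k},\qquad w\in W_0,\quad c_k\geq0,\quad\sum_kc_k\leq1.
$$
We number the terms so that the length of the first node of $I_k$ is nondecreasing in $k$. Put $I_k'=\{\gamma\in I_k\colon s(\gamma)<\sigma_k+t\}$. Let $b_k$ and $v_k$ be the restrictions of $w_{I_k,\sigma_k}$ to $I_k'$ and to $I_k\setminus I_k'$, respectively. Thus $b_k$ collects the coordinates larger than $2^{-t}$. We have $x^\ast=w+v+b$, where $v=\sum_kc_kv_k$ and $b=\sum_kc_kb_k$.

\smallskip
{\it Step 1: the small coordinates.} Fix $k$ and write $\sigma=\sigma_k$. For $s\geq\sigma$, the nodes of $I_k$ of scale $s$ occupy distinct positions which are multiples of $d_s$. So there are at most $1+d_\sigma/d_s\leq2d_\sigma/d_s$ of them. By \eqref{d},
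$$
\abs{I_k'}\leq\sum_{j=0}^{t-1}2\cdot2^jh_j\leq2\cdot2^th_t.
$$
The set $(I_k\cap E_i)\setminus I_k'$ is a union of at most $1+\abs{I_k'\cap E_i}$ disjoint segments, of total width at most $\wid(I_k\cap E_i)$. A segment of width $\Delta$ can be split into at most $1+\Delta/d_{\sigma+t}$ segments of width at most $d_{\sigma+t}$. Hence $(I_k\cap E_i)\setminus I_k'$ splits into at most $1+\alpha_{k,i}$ segments which are $(\sigma+t)$-admissible, where
$$
\alpha_{k,i}=\abs{I_k'\cap E_i}+\wid(I_k\cap E_i)/d_{\sigma+t}.
$$
The restriction of $v_k$ to such a segment $J$ equals $2^{-t}w_{J,\sigma+t}$. Thus $\n{E_iv_k}\leq2^{-t}(1+\alpha_{k,i})$. Also, $\sum_i\alpha_{k,i}\leq3\cdot2^th_t$ by \eqref{d}. Averaging over $k$ and using \eqref{orlicz1}, we obtain numbers $\alpha_i\geq0$ such that
$$
\n{E_i(w+v)}\leq2^{-t}(2+\alpha_i),\qquad\sum_i\alpha_i\leq4\cdot2^th_t.
$$
So at most $4\cdot2^th_t$ indices $i$ satisfy $\n{E_i(w+v)}>3\cdot2^{-t}$.

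\smallskip
{\it Step 2: the large coordinates.} Let $\chi=\kappa\mathbf{1}_{[0,1]}$, so that $\min\{1,M(u)\}=c\int_0^u\chi$. If $\n{E_ib}>2^{-t}$, then $2^tE_ib\notin W_0$, and hence $\sum_{\gamma\in E_i}\min\{1,M(2^tb(\gamma))\}\geq1$. The number of such indices $i$ is therefore at most
\begin{equation}\label{telescope}
\sum_\gamma\min\{1,M(2^tb(\gamma))\}=c\,2^t\sum_{k=1}^qc_k\int_0^1Q_{k,\theta}\,d\theta.
\end{equation}
Here we have added the vectors $c_kb_k$ one at a time, and
$$
Q_{k,\theta}=\sum_{\gamma\in I_k'}b_k(\gamma)\,\chi(u_{k,\theta}(\gamma)),\qquad u_{k,\theta}=2^t(c_1b_1+\ldots+c_{k-1}b_{k-1}+\theta c_kb_k).
$$
We shall show that $Q_{k,\theta}\leq4h_t$. Then \eqref{telescope} is at most $8h_02^th_t$. Together with Step~1, this shows that at most $12h_02^th_t$ indices satisfy $\n{E_ix^\ast}>4\cdot2^{-t}$, as required.

\smallskip
{\it Step 3: the estimate of $Q_{k,\theta}$.} Fix $k$ and $\theta$. Write $I=I_k$ and $\sigma=\sigma_k$, and let $\Gamma_n$ be the tree containing $I$. Put $c_j'=c_j$ for $j<k$ and $c_k'=\theta c_k$. For $\gamma\in I$ and $s\in\N_0$ define
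$$
u(\gamma,s)=2^{t-s}\sum_{\substack{j\leq k\\\gamma\in I_j,\ s<\sigma_j+t}}c_j'2^{\sigma_j}.
$$
Then $u_{k,\theta}(\gamma)=u(\gamma,s(\gamma))$. Moreover:
\begin{itemize}
\item[(A)] $u(\gamma,s)\leq u(\gamma',s)$ whenever $\gamma'\preceq\gamma$ are in $I$;
\item[(B)] $u(\gamma,s)\leq2^{s_0-s}u(\gamma,s_0)$ whenever $s\geq s_0$.
\end{itemize}
Property (B) is clear. For (A), suppose that $j\leq k$ and $\gamma\in I_j$. The first nodes of $I_j$ and $I$ are both initial parts of $\gamma$, and by our numbering the former is not longer than the latter. Hence $\gamma'\in I_j$, which proves (A).

Fix $\gamma\in I$, and let $s_0$ be the least element of $D_n$ with $u(\gamma,s_0)\leq1$, if there is one. The smaller elements $s$ of $D_n$ satisfy $\chi(u(\gamma,s))=0$. For $s\geq s_0$, property (B) gives $\chi(u(\gamma,s))\leq\kappa(2^{s_0-s})=1/h_{s-s_0}$. By Lemma~\ref{sparse},
\begin{equation}\label{pointwise}
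\sum_{s\in D_n}\chi(u(\gamma,s))\leq2\qquad(\gamma\in I).
\end{equation}
If there is no such $s_0$, then this sum is zero.

Let $P$ be the convex hull of $\pi(I)$ in $\R$; its length is at most $d_\sigma$. For $y\in P$ let $\gamma_y$ be the first node of $I$ with $\pi(\gamma_y)\geq y$. Fix $s\in D_n$ with $\sigma\leq s<\sigma+t$. Let $\beta_1\prec\ldots\prec\beta_l$ be all the nodes $\beta\in I$ of scale $s$ with $u(\beta,s)\leq1$. The remaining nodes of scale $s$ contribute nothing to $Q_{k,\theta}$. For $2\leq i\leq l$, the sets $(\pi(\beta_{i-1}),\pi(\beta_i)]\subseteq P$ are disjoint and have length at least $d_s$. If $y$ belongs to the $i$th of them, then $\beta_{i-1}\prec\gamma_y\preceq\beta_i$, so (A) gives
$$
u(\beta_i,s)\leq u(\gamma_y,s)\leq u(\beta_{i-1},s)\leq1.
$$
Since $\chi\leq1$ and $\chi$ is nondecreasing on $[0,1]$, it follows that
$$
\sum_{i=1}^l\chi(u(\beta_i,s))\leq1+\frac1{d_s}\int_P\chi(u(\gamma_y,s))\,dy.
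$$
We multiply this inequality by $2^{\sigma-s}$, which is the value of $b_k$ at the nodes of scale $s$, and sum over $s$. Since $2^{\sigma-s}/d_s=2^\sigma h_s\leq h_t/d_\sigma$, inequality \eqref{pointwise} yields
$$
Q_{k,\theta}\leq2+\frac{h_t}{d_\sigma}\int_P\sum_{s\in D_n}\chi(u(\gamma_y,s))\,dy\leq2+2h_t\leq4h_t.
$$
\end{proof}

Let $V_h=U_h\oplus_\infty c_0$, with the two bases arranged alternately. Its dual is $U_h^\ast\oplus_1\ell_1$, so $V_h$ also has property $(\mathrm{C}_h)$.

\subsection*{Passing to reflexive spaces}
We use a construction of Odell, Schlumprecht and Zs\'ak \cite{OSZ}. Let $T$ be the Tsirelson space of Figiel and Johnson \cite{FJ}. It is reflexive and has a normalized $1$-unconditional basis $(f_k)$. If $y_1,\ldots,y_m$ are successive blocks supported in $[m,\infty)$, then
\begin{equation}\label{T}
\sum_{i=1}^m\n{y_i}_T\leq2\Bigl\|\sum_{i=1}^my_i\Bigr\|_T.
\end{equation}
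Given a space $X$ with a normalized $1$-unconditional basis, let $\wt X$ be the completion of $c_{00}$ under the norm
$$
\n{x}_{\wt X}=\sup\Bigl\{\Bigl\|\sum_{j=1}^k\n{F_jx}_X\,f^\ast_{\min F_j}\Bigr\|_{T^\ast}\colon F_1<\ldots<F_k\mbox{ are intervals}\Bigr\}.
$$
Equivalently, $\wt X=X(\wt W)$, where $\wt W$ consists of the functionals
\begin{equation}\label{Wt}
\sum_j\lambda_jF_jx_j^\ast\quad\mbox{with}\quad F_1<\ldots<F_k,\quad0\leq x_j^\ast\in B_{X^\ast},\quad\lambda_j\geq0,\quad\Bigl\|\sum_j\lambda_jf_{\min F_j}\Bigr\|_T\leq1.
\end{equation}
Clearly $\n{x}_X\leq\n{x}_{\wt X}$, and so $B_{X^\ast}\subseteq B_{\wt X^\ast}$.

\begin{lemma}\label{tilde}
The space $\wt X$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] Its basis is boundedly complete.
\item[{\rm (ii)}] If the support of $x$ lies in $[m,\infty)$ and has at most $m$ elements, then $\n{x}_{\wt X}\leq3\n{x}_X$.
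\item[{\rm (iii)}] If $x^\ast\in B_{\wt X^\ast}$ and $m\leq E_1<\ldots<E_m$, then there are $y^\ast\in B_{X^\ast}$ and numbers $\beta_i\geq0$ with $\sum_i\beta_i\leq2$ such that $\n{E_ix^\ast}_{\wt X^\ast}\leq5\n{E_iy^\ast}_{X^\ast}+\beta_i$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let the vectors $x_i$ be supported in intervals $G_1<G_2<\ldots$, with $\n{x_i}_{\wt X}>2$. For each $i$ choose successive intervals $F_j$, all meeting $G_i$, so that $\sum_j\n{F_jx_i}_Xf^\ast_{\min F_j}$ has norm greater than $2$. Either the first term or the sum of the others has norm greater than $1$. Replacing each $F_j$ by $F_j\cap G_i$ can change only the first minimum. So there are successive intervals inside $G_i$ for which the associated vector $z_i\in T^\ast$ has norm greater than $1$. Then $\n{\sum_{i\leq N}x_i}_{\wt X}\geq\n{\sum_{i\leq N}z_i}_{T^\ast}$. The right-hand side is unbounded, because $T^\ast$ is reflexive.

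(ii) Consider a functional \eqref{Wt}. At most $m$ of the intervals $F_j$ meet the support of $x$, and at most one of these has $\min F_j<m$. By \eqref{T}, the corresponding coefficients $\lambda_j$ add up to at most $3$.

(iii) It is enough to find $y^\ast\in B_{X^\ast}$ with $\sum_i\n{E_i(x^\ast-5y^\ast)}_{\wt X^\ast}\leq2$. The set of those $x^\ast\in B_{\wt X^\ast}$ which admit such a $y^\ast$ is convex, weak$^\ast$-closed and stable under multiplication by sequences with values in $[-1,1]$. So we may assume that $x^\ast$ has the form \eqref{Wt}. Put $J_i=\{j\colon F_j\subseteq E_i\}$, and let $J$ be the set of the remaining indices $j$ for which $F_j$ meets $\bigcup_iE_i$. For $j\in J$ the interval $F_j$ contains an endpoint of some $E_i$, so $\abs{J}\leq2m$. At most one $j\in J$ has $\min F_j<m$. Hence $\sum_{j\in J}\lambda_j\leq5$ by \eqref{T}, and $y^\ast=\frac15\sum_{j\in J}\lambda_jF_jx_j^\ast$ belongs to $B_{X^\ast}$. Using \eqref{T} again, we get
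$$
\sum_i\n{E_i(x^\ast-5y^\ast)}_{\wt X^\ast}=\sum_i\Bigl\|\sum_{j\in J_i}\lambda_jF_jx_j^\ast\Bigr\|_{\wt X^\ast}\leq\sum_i\Bigl\|\sum_{j\in J_i}\lambda_jf_{\min F_j}\Bigr\|_T\leq2.
$$
\end{proof}

\begin{proposition}\label{examples}
The spaces $\wt O_h$ and $\wt V_h$ are reflexive and have Szlenk weight $h$. Moreover,
$$
\Sigma_n(\wt O_h)\leq42h_5h_n\qquad\mbox{and}\qquad\Sigma_n(\wt V_h)\geq\frac{h_n^\sharp}{2h_0^2}\qquad(n\in\N_0),
$$
and $\wt V_h$ contains a $3$-isomorphic copy of $\ell_\infty^N$ for every $N$.
\end{proposition}
\begin{proof}
Let $X$ be $O_h$ or $V_h$, and let $C$ be its constant in property $(\mathrm{C}_h)$. Suppose that $x^\ast\in B_{\wt X^\ast}$ and $m\leq E_1<\ldots<E_m$. Lemma~\ref{tilde}(iii) shows that
\begin{equation}\label{far}
\min_i\n{E_ix^\ast}_{\wt X^\ast}>(5C+1)2^{-t}\quad\mbox{implies}\quad m\leq(C+2)2^th_t.
\end{equation}
If the basis of $\wt X$ were not shrinking, some $x^\ast\in B_{\wt X^\ast}$ would have restrictions with norms bounded away from zero on infinitely many successive intervals. This contradicts \eqref{far} for large $t$. So the basis is shrinking, and $\wt X$ is reflexive by Lemma~\ref{tilde}(i).

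Choose $t_0\in\N$ with $2^{t_0}\geq3(5C+1)$. Lemma~\ref{blocks}(i) and \eqref{far}, with $t=n+t_0$, give $\Sz(\wt X,2^{-n})\lesssim2^nh_n$. Conversely, \eqref{M} shows that $2^{-n}\mathbf{1}_A\in W_0$ whenever $\abs{A}\leq2^nh_n/(2h_0)$. By Lemma~\ref{blocks}(ii), $\Sz(\wt X,2^{-n})\geq2^nh_n/(2h_0)$. Thus $\wt X$ has Szlenk weight $h$.

Let $\be\in\mathcal{E}_n(\wt O_h)$ have length $m$, so that $m2^{-n}\leq\n{\be}_1$. Lemmas~\ref{blocks}(i) and~\ref{tilde}(iii), combined with \eqref{orlicz2} for $t=n+5$, give
$$
\tfrac13\n{\be}_1\leq5(m2^{-n-5}+h_{n+5})+2\leq\tfrac16\n{\be}_1+7h_5h_n.
$$
This proves the estimate for $\Sigma_n(\wt O_h)$.

All segments of $\Gamma_n$ are $0$-admissible. So Lemma~\ref{blocks}(ii) shows that the sequence $(2^{-s_i})_{i=1}^{l_n}$ belongs to $\mathcal{E}_n(\wt V_h)$, and the estimate for $\Sigma_n(\wt V_h)$ follows from \eqref{mass}. Finally, by Lemma~\ref{tilde}(ii), any $N$ basis vectors of the summand $c_0$ with indices at least $N$ are $3$-equivalent to the basis of $\ell_\infty^N$.
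\end{proof}

\begin{proof}[Proof of Main Theorem, part {\rm (b)}]
For $X=\wt O_g$ and $Y=\wt O_h$, Propositions~\ref{tensor} and~\ref{examples} give $\Sz(X\inj Y,2^{-n})\lesssim2^n\max\{g_n,h_n\}$. So the lower estimate is attained.

Now let $X=\wt V_g$ and $Y=\wt V_h$. The injective tensor product respects subspaces, and $X\inj\ell_\infty^N=\ell_\infty^N(X)$. Hence $X\inj Y$ contains $3$-isomorphic copies of $\ell_\infty^N(X)$ and of $\ell_\infty^N(Y)$ for every $N$. By Lemmas~\ref{quoted}(i) and~\ref{lower} and Proposition~\ref{examples},
$$
\Sz(X\inj Y,2^{-n-3})>2^n\max\{\Sigma_n(X),\Sigma_n(Y)\}\gtrsim2^n\max\{g_n^\sharp,h_n^\sharp\}.
$$
In view of Lemma~\ref{weights}(ii), the upper estimate is attained.
\end{proof}

\section{The convex Szlenk index and the maximum formula}
The preceding results also give the optimal form of \eqref{GKL}, and an exact formula for tensor products of spaces without finite cotype.

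\begin{theorem}\label{convex}
Let $X$ have Szlenk weight $h$. Then
$$
\Cz(X,2^{-n})\asymp\Sz(c_0(X),2^{-n})\asymp2^n\Sigma_n(X)\lesssim2^nh_n^\sharp,
$$
and the last estimate is an equivalence for $X=\wt V_h$. If, in addition, $\Sz(Y)\leq\omega$ and both $X$ and $Y$ contain the spaces $\ell_\infty^N$ uniformly, then
$$
\Sz(X\inj Y,\e)\asymp\max\{\Cz(X,\e),\Cz(Y,\e)\}.
$$
\end{theorem}
\begin{proof}
We have
$$
\Sigma_n(X)\geq2^{-n}(\Sz(X,2^{-n})-1)\gtrsim h_n\quad\mbox{and}\quad\Sigma_{n+1}(X)\leq\Sigma_n(X)+2^{-n-1}\Sz(X,2^{-n-1}).
$$
Hence $\Sigma_{n+1}(X)\asymp\Sigma_n(X)$. Lemma~\ref{lower} and Proposition~\ref{tensor}, with $\R$ as the second factor, now give $\Cz(X,2^{-n})\asymp2^n\Sigma_n(X)$. Next, $c_0(X)=X\inj c_0$, and $\Sigma_n(c_0)\leq3$ by Lemma~\ref{blocks}(i). So the upper estimates for $c_0(X)$ and for $X\inj Y$ follow from Proposition~\ref{tensor}. The lower ones follow from Lemmas~\ref{quoted}(i) and~\ref{lower}, as in the proof of part (b). The assertions about $h^\sharp$ are contained in Propositions~\ref{key} and~\ref{examples}.
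\end{proof}

\begin{theorem}\label{criterion}
For a weight $h$ the following assertions are equivalent:
\begin{itemize}
\item[{\rm (i)}] formula \eqref{MF} holds for all spaces $X$, $Y$ with Szlenk weight $h$;
\item[{\rm (ii)}] $\Cz(X,\e)\asymp\Sz(X,\e)$ for every space $X$ with Szlenk weight $h$;
\item[{\rm (iii)}] $h_n^\sharp\asymp h_n$;
\item[{\rm (iv)}] either $h$ is bounded, or there is $m\in\N$ such that $h_{n+m}\geq2h_n$ for all $n\in\N_0$.
\end{itemize}
\end{theorem}
\begin{proof}
The first three assertions are equivalent by the Main Theorem and Theorem~\ref{convex}. For the rest we use Lemma~\ref{weights}(i), which in particular gives $h_n^\sharp\geq h_n$. If $h$ is bounded, then so is $h_n^\sharp\leq h_n^2$. If $h_{n+m}\geq2h_n$ for all $n$, then $h_n^\sharp\leq h_0\sum_{k\leq n}h_k\leq2mh_0h_n$. Conversely, suppose that $h$ is unbounded and that $h_n^\sharp\leq Ch_n$ for all $n$. Then $\bar h_m\to\infty$, so $\bar h_m\geq2C$ for some $m\in\N$. It follows that $2Ch_n\leq h^\sharp_{n+m}\leq Ch_{n+m}$ for all $n$.
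\end{proof}

\begin{proof}[Proof of the Corollary]
Let $X$ have nontrivial type and Szlenk weight $h$. We show that $h$ satisfies condition (iv) of Theorem~\ref{criterion}. Applied to both factors, this gives \eqref{MF} by part (a) of the Main Theorem.

By Lemma~\ref{quoted}(i) and (ii), we may assume that $X$ is separable. The dual $X^\ast$ has nontrivial type as well (see \cite[Ch.~13]{DJT}). So for each $q\in\N$ there is $k\geq q$ such that any $2^k$ elements of $B_{X^\ast}$ have a signed sum of norm at most $2^{k-q}$. Fix $n$ and put $l=\Sz(X,2^{-n})-1\geq1$. Lemma~\ref{quoted}(iii) provides a weak$^\ast$-null tree of height $l$, with norms at least $2^{-n-2}$ and with branch sums in $B_{X^\ast}$.

Attach a copy of this tree to each of its terminal nodes, and continue until there are $2^k$ layers. Every branch of the resulting tree determines $2^k$ elements of $B_{X^\ast}$, one for each layer. Choose signs for which their signed sum has norm at most $2^{k-q}$. By the pigeonhole principle, applied successively from the terminal nodes down to the root, there is an infinitely branching subtree of the same height on whose branches these signs are the same. Multiply each layer by its sign and divide by $2^{k-q}$. With $m=k-q+3$, Lemma~\ref{quoted}(iii) now gives $\Sz(X,2^{-n-m})>2^kl$. Hence
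$$
2^{-n-m}\Sz(X,2^{-n-m})\geq2^{q-4}\cdot2^{-n}\Sz(X,2^{-n})\qquad(n\in\N_0).
$$
For large $q$ this implies that $h_{n+m}\geq2h_n$ for all $n$.

For the second assertion it is enough, by part (b) of the Main Theorem, to find a weight which violates condition (iv) and satisfies $n^{-1}\log_2h_n\to p-1$. For $p=1$ take $h_n=n+1$. For $p>1$ take $h_n=2^{(p-1)L_n}$, where $L_0=0$ and
$$
L_n=\min\Bigl\{\sum_{i=1}^r(j_i^3+j_i^2)\colon r,j_1,\ldots,j_r\in\N,\ \sum_{i=1}^rj_i^3\geq n\Bigr\}\qquad(n\in\N).
$$
The sequence $(L_n)$ is nondecreasing and subadditive. Since $n\leq L_n\leq\lceil n/j^3\rceil(j^3+j^2)$ for every $j$, we have $L_n/n\to1$. Let $j\geq2$ and $j^3-j\leq n\leq j^3$. If all $j_i$ are smaller than $j$, then the sum being minimized is at least $nj/(j-1)\geq j^3+j^2$. The same lower bound is obvious if some $j_i\geq j$. Hence $L_n=j^3+j^2$. So $h$ is unbounded and constant on arbitrarily long intervals, and condition (iv) fails.
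\end{proof}

The spaces for which we disproved \eqref{MF} contain the spaces $\ell_\infty^N$ uniformly, whereas the positive part of the Corollary uses type. This leaves one natural case undecided.

\begin{problem}
Does \eqref{MF} hold whenever $X$ and $Y$ have finite cotype and Szlenk index $\omega$?
\end{problem}

\end{document}
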